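\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\SOut}{\mathsf{SOut}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ol}{\overline}

\title{Irreducible free group automorphisms with small stretch factor are normal generators}
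\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stretch factor of a fully irreducible element of $\Out(F_n)$ can be arbitrarily close to $1$ when $n$ is large. Can this happen inside a proper normal subgroup of the special outer automorphism group $\SOut(F_n)$? We prove that it cannot: for $n\ge3$, the normal closure of every irreducible element with stretch factor less than $2$ contains $\SOut(F_n)$. This is the free group counterpart of a theorem of Lanier and Margalit on mapping class groups. We also show that the least entropy of a fully irreducible element in the $k$th term of the Andreadakis--Johnson filtration has order $\log(k+1)$, uniformly in $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The stretch factor $\lambda$ of a pseudo-Anosov mapping class is a dynamical invariant, but it restricts the normal subgroups to which the class can belong. On a closed surface of genus $g\ge2$ the least value of $\log\lambda$ has order $1/g$ \cite{Penner}. In contrast, the following statements are independent of $g$.
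\begin{enumerate}
\item In the Torelli group the least value of $\log\lambda$ lies between two positive constants \cite{FLM}.
\item In the $k$th term of the Johnson filtration the least value of $\log \lambda$ lies between two functions of $k$ that tend to infinity \cite{FLM}.
\item If $\lambda\le\sqrt2$ then the class normally generates the mapping class group \cite{LM}.
\end{enumerate}
Farb asked for upper and lower bounds in (2) that have the same order of magnitude \cite[Question 7.11]{Farb}.

In this paper we solve the corresponding problems for $\Out(F_n)$. The \emph{stretch factor} of $\phi\in\Out(F_n)$ is
$$\lambda(\phi)=\lim_{k\to\infty}\max_i|\Phi^k(x_i)|^{1/k},$$
where $\Phi\in\Aut(F_n)$ represents $\phi$ and $x_1,\dots,x_n$ is a basis. There are fully irreducible elements for which $\log\lambda(\phi)$ has order $1/n$, and elements with small stretch factor have been studied in \cite{AKR}, \cite{DKL} and \cite{Hillen}. At the other extreme, a suitable high power of a fully irreducible element has free normal closure \cite{DGO}. We know of no earlier work that bounds stretch factors in normal subgroups of $\Out(F_n)$ independently of $n$.

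Let $\SOut(F_n)$ be the index two subgroup of $\Out(F_n)$ that acts on $H_1(F_n;\Z)$ with determinant one. Our main result is the counterpart of (3).

\begin{theorem}\label{main}
Suppose that $n\ge3$ and that $\phi\in\Out(F_n)$ is irreducible. If $\lambda(\phi)<2$ then the normal closure of $\phi$ in $\Out(F_n)$ contains $\SOut(F_n)$.
\end{theorem}

The normal closure is therefore $\SOut(F_n)$ or $\Out(F_n)$, according to the determinant of $\phi$. At the cost of a smaller constant, irreducibility can be replaced by a condition on free splittings.

\begin{theorem}\label{general}
Suppose that $n\ge3$ and that $\phi\in\Out(F_n)$ fixes no free splitting of $F_n$. If $\lambda(\phi)<\sqrt2$ then the normal closure of $\phi$ in $\Out(F_n)$ contains $\SOut(F_n)$.
\end{theorem}

Say that $\phi$ is \emph{scalar mod $p$} if it acts on $H_1(F_n;\Z/p)$ as multiplication by a scalar. The proofs also give a gap for all exponentially growing elements of the congruence subgroups $\IA_n(\Z/m)=\ker(\Out(F_n)\to\GL_n(\Z/m))$, $m\ge2$.

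\begin{corollary}\label{gap}
Suppose that $n\ge 2$, that $\phi\in\Out(F_n)$ is scalar mod $p$ for some prime $p$, and that $\lambda(\phi)>1$. Then $\lambda(\phi)\ge\sqrt2$. If $\phi$ is irreducible then $\lambda(\phi)\ge2$.
\end{corollary}

Let $F_n=\gamma_1>\gamma_2>\cdots$ be the lower central series. The $k$th term $J_n(k)$ of the Andreadakis--Johnson filtration is the image in $\Out(F_n)$ of the group of automorphisms that act trivially on $F_n/\gamma_{k+1}$. Thus $J_n(1)=\IA_n$ is the kernel of $\Out(F_n)\to\GL_n(\Z)$. Let $L(n,k)$ be the infimum of $\log\lambda(\phi)$ over the fully irreducible $\phi\in J_n(k)$. The next theorem gives the counterparts of (1) and (2), and answers the free group version of Farb's question.

\begin{theorem}\label{johnson}
There is a constant $C$ such that for all $n\ge3$ and $k\ge1$,
$$\tfrac17\log(k+1)\ \le\ L(n,k)\ \le\ C\log(k+1).$$
\end{theorem}

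Two one-edge free splittings are \emph{adjacent} if they are the two one-edge collapses of a two-edge free splitting. In Section~\ref{reduction} we reduce Theorems~\ref{main} and~\ref{general} and Corollary~\ref{gap} to two propositions, one algebraic and one dynamical.

\begin{proposition}\label{criterion}
Suppose that $n\ge3$ and that $\phi\in\Out(F_n)$ takes some one-edge free splitting to an adjacent one. Then the normal closure of $\phi$ contains $\SOut(F_n)$ if and only if there is no prime $p$ for which $\phi$ is scalar mod $p$.
\end{proposition}

\begin{proposition}\label{dynamics}
Suppose that $n\ge2$ and that $\phi\in\Out(F_n)$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\phi$ is irreducible and $\lambda(\phi)<2$.
\item[(ii)] $\phi$ fixes no free splitting and $\lambda(\phi)<\sqrt2$.
\end{enumerate}
Then $\phi$ takes some one-edge free splitting to an adjacent one, and there is no prime $p$ for which $\phi$ is scalar mod $p$.
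\end{proposition}

This division follows Lanier and Margalit \cite{LM}, with Proposition~\ref{criterion} in the role of their well-suited curve criteria. On a surface, a shortest curve in the flat metric meets its image in few points \cite{FLM}, and that curve is used for both halves of the argument. In a graph we use two different objects. The splitting comes from an edge that a train track map covers only once, and in the irreducible case the information about homology comes from a shortest circuit.

Theorem~\ref{main} fails for $n=2$. The automorphism $x\mapsto y$, $y\mapsto xy$ has the golden ratio as its stretch factor, and its image in $\GL_2(\Z/2)\cong S_3$ is a $3$-cycle. We do not determine the optimal constants for $n\geq 3$, but the examples in Section~\ref{examples} show that $2$ cannot be replaced by any number greater than $3$, nor $\sqrt2$ by any number greater than $\sqrt3$.

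\begin{question}
What are the optimal constants in Theorems~\ref{main} and~\ref{general}?
\end{question}

Section~\ref{background} collects the known results that we use. Propositions~\ref{criterion} and~\ref{dynamics} are proved in Sections~\ref{criterion proof} and~\ref{dynamics proof}, and Theorem~\ref{johnson} in Section~\ref{johnson proof}.

\section{Reduction to Propositions~\ref{criterion} and~\ref{dynamics}}\label{reduction}

A \emph{free factor system} is a set of conjugacy classes $\{[A_1],\dots,[A_r]\}$ of nontrivial subgroups such that $A_1*\dots*A_r$ is a free factor of $F_n$. An element $\phi\in\Out(F_n)$ is \emph{irreducible} if it preserves no free factor system other than $\emptyset$ and $\{[F_n]\}$. It is \emph{fully irreducible} if no positive power of $\phi$ preserves the conjugacy class of a proper nontrivial free factor. If $\phi$ preserves the conjugacy class of a free factor $A$ then it has a restriction $\phi|A\in\Out(A)$, and $\lambda(\phi|A)\le\lambda(\phi)$.

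\begin{lemma}\label{restrict}
Suppose that $\phi$ is scalar mod $p$ and that $\lambda(\phi)>1$. Then $\phi$ preserves the conjugacy class of a free factor $A$ of rank at least two such that $\lambda(\phi|A)>1$ and $\phi|A$ fixes no free splitting of $A$. The restriction $\phi|A$ is scalar mod $p$, with the same scalar.
\end{lemma}

\begin{proof}
Among the free factors with $\phi$-invariant conjugacy class and $\lambda(\phi|A)>1$, choose $A$ of least rank. This rank is at least two. The last assertion holds because $H_1(A;\Z/p)$ injects into $H_1(F_n;\Z/p)$.

Suppose that $\phi|A$ fixes a free splitting. It then permutes the conjugacy classes of the nontrivial vertex groups. These determine distinct subspaces of $H_1(A;\Z/p)$, so the permutation is trivial. By the choice of $A$, the restriction to each nontrivial vertex group has stretch factor one. A power of $\phi|A$ is represented by a graph map $f$ that preserves a subgraph for each vertex group and takes every other edge $e$ to $uev$, where $u$ and $v$ are paths in those subgraphs. The tightened paths $f^j(u)$ and $f^j(v)$ grow subexponentially in $j$, and hence so do the tightened paths $f^j(e)$. This gives the contradiction $\lambda(\phi|A)=1$.
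\end{proof}

\noindent\emph{Proof of Theorems~\ref{main} and~\ref{general} and Corollary~\ref{gap}, assuming Propositions~\ref{criterion} and~\ref{dynamics}.}
Under the hypotheses of either theorem, Proposition~\ref{dynamics} verifies the conditions of Proposition~\ref{criterion}. The irreducible case of the corollary is immediate from Proposition~\ref{dynamics}(i). For the general case choose $A$ as in Lemma~\ref{restrict}. Proposition~\ref{dynamics}(ii) gives $\sqrt2\le\lambda(\phi|A)\le\lambda(\phi)$.
\qed

\section{Background}\label{background}

\subsection{Graphs and splittings}

\paragraph{Train track maps}
A \emph{marked graph} is a finite connected graph $G$ with no valence one vertices whose fundamental group is identified with $F_n$. A \emph{topological representative} of $\phi$ is a homotopy equivalence $f:G\to G$ that induces $\phi$, takes vertices to vertices and is an immersion on each edge. A \emph{circuit} is an immersed circle in $G$.

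\begin{fact}\label{rtt}
Each $\phi\in\Out(F_n)$ has a topological representative $f:G\to G$ and a proper, possibly empty, $f$-invariant subgraph $G'$ with the following property. For edges $e,e'$ outside $G'$, let $M(e,e')$ be the number of times that $f(e')$ crosses $e$ in either direction. Then $M$ is a nonzero irreducible matrix, and its Perron--Frobenius eigenvalue $\mu$ satisfies $1\le\mu\le\lambda(\phi)$. If $\phi$ is irreducible then one can take $G'=\emptyset$.
\end{fact}

This is the existence theorem for train track maps and relative train track maps \cite[Theorems 1.7 and 5.12]{BH}, with $M$ the matrix of the top stratum. That matrix is nonzero because $f$ is surjective. The largest eigenvalue of any stratum is $\lambda(\phi)$; see also \cite{Levitt}. When $G'=\emptyset$, a positive eigenvector of $M$ defines a metric on $G$ in which $f$ multiplies the length of every edge by $\mu$.

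\paragraph{Free splittings}
A \emph{free splitting} is a nontrivial minimal action of $F_n$ on a simplicial tree with trivial edge stabilizers, up to equivariant homeomorphism. We describe it by its quotient graph of groups, in which we erase every valence two vertex with trivial group. It is a \emph{$k$-edge splitting} if this graph has $k$ edges. The action of $\Out(F_n)$ is defined by setting $T'=\phi T$ if there is a homeomorphism $h:T\to T'$ with $h(gx)=\Phi(g)h(x)$, where $\Phi$ represents $\phi$.

\begin{fact}[{see \cite[Section 1]{HMsplitting}}]\label{determined}
A $k$-edge free splitting has exactly $k$ one-edge collapses, and it is determined by them.
\end{fact}

If $S$ and $S'=\phi S$ are adjacent one-edge splittings then their edges both separate or both do not. Listing the connected graphs with two edges, we find that their common refinement has one of three forms.
\begin{description}
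\item[Rose.] $F_n=C*\langle a\rangle*\langle b\rangle$. The splitting $S$ has vertex group $C*\langle b\rangle$ and stable letter $a$, and $S'$ has vertex group $C*\langle a\rangle$ and stable letter $b$.
\item[Circle.] $F_n=A*B*\langle t\rangle$ with $A,B\ne1$. The vertex group of $S$ is $A*B$, that of $S'$ is $A*tBt^{-1}$, and $t$ is a stable letter for both. Since the two vertices of the circle can be labeled in either order, we may assume that $\operatorname{rank}B\ge\operatorname{rank}A$.
\item[Segment.] $F_n=A*C*A'$ with $A,C,A'\ne1$. The vertex groups of $S$ are $A$ and $C*A'$, and those of $S'$ are $A*C$ and $A'$.
\end{description}

\subsection{Transvections and normal subgroups}

We write $[u,v]=uvu^{-1}v^{-1}$, and we use the same symbol for an automorphism and for its outer class. When an automorphism is specified on part of a basis, it fixes the rest.

\begin{notation}\label{twists}
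Let $S$ be a nonseparating one-edge splitting with vertex group $V$ and stable letter $t$. For $w\in V$ define automorphisms that fix $V$ by
$$r_w:t\mapsto tw,\qquad l_w:t\mapsto w^{-1}t.$$
The maps $w\mapsto r_w$ and $w\mapsto l_w$ are homomorphisms. Their images $R(S)$ and $L(S)$ in $\Out(F_n)$ commute, and conjugation by $t\mapsto t^{-1}$ exchanges $r_w$ with $l_w$.

The splitting determines $(V,t)$ up to simultaneous conjugation and up to replacing $t$ by $ut^{\pm1}v$ with $u,v\in V$. The \emph{unordered} pair $\{L(S),R(S)\}$ therefore depends only on $S$, and each $\psi\in\Out(F_n)$ conjugates it to $\{L(\psi S),R(\psi S)\}$.
\end{notation}

Fix a basis $x_1,\dots,x_n$. The \emph{Nielsen transvections} are $x_i\mapsto x_ix_j$ and $x_i\mapsto x_j^{-1}x_i$ for $i\ne j$. For distinct $i,j,k$ let
$$K_{ij}:x_i\mapsto x_j^{-1}x_ix_j,\qquad K_{ijk}:x_i\mapsto x_i[x_j,x_k].$$

\begin{fact}[Nielsen, Magnus; see \cite{MKS} and \cite{Gersten}]\label{generators}
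Let $n\ge3$.
\begin{enumerate}
\item $\Out(F_n)$ is generated by the signed permutations of the basis together with one Nielsen transvection.
\item $\SOut(F_n)$ is perfect. It is generated by the Nielsen transvections, and these are conjugate in $\SOut(F_n)$.
\item $\IA_n$ is generated by the $K_{ij}$ and the $K_{ijk}$.
\end{enumerate}
\end{fact}

The next fact is a special case of the classification of normal subgroups of $\GL_n(\Z)$ by level.

\begin{fact}[\cite{Brenner}, \cite{Bass}]\label{level}
Let $n\ge3$. A normal subgroup of $\GL_n(\Z)$ either contains $\SL_n(\Z)$ or, for some prime $p$, consists of matrices that are scalar mod $p$.
\end{fact}

\paragraph{The lower central series}
Let $H=H_1(F_n;\Q)$ and let $\cL=\bigoplus_d\cL_d$ be the free Lie algebra on $H$, regarded as a subspace of the tensor algebra.

\begin{fact}[{see \cite[Chapter 5]{MKS}}]\label{magnus}
\leavevmode
\begin{enumerate}
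\item The group $\gamma_d/\gamma_{d+1}$ is naturally a lattice in $\cL_d$, and commutators correspond to brackets.
\item Commuting homogeneous elements of $\cL$ are linearly dependent.
\item The Magnus expansion $x_i\mapsto1+X_i$, with values in noncommutative power series, takes each element of $\gamma_d$ to $1$ plus terms of degree at least $d$.
\end{enumerate}
\end{fact}

If $\Theta\in\Aut(F_n)$ acts trivially on $F_n/\gamma_d$, where $d\ge2$, then $a\mapsto a^{-1}\Theta(a)$ induces a linear map $\tau(\Theta):H\to\cL_d$. This is the \emph{Johnson homomorphism}, and it satisfies $\tau(\Theta\Theta')=\tau(\Theta)+\tau(\Theta')$.

\section{Proof of Proposition~\ref{criterion}}\label{criterion proof}

The elements that are scalar mod $p$ form a normal subgroup containing no Nielsen transvection. This proves one implication.

For the other, assume that $\phi$ is not scalar mod any prime and that $S'=\phi S$ is adjacent to $S$. Let $N$ be the normal closure of $\phi$. An overline denotes the image in $\Out(F_n)/N$, and we set $Q=\ol{\SOut(F_n)}$. We must show that $Q$ is trivial. By Facts~\ref{generators} and~\ref{level},
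\begin{description}
\item[$(*)$] $Q$ is perfect and $Q=\ol{\IA_n}$.
\end{description}
We first give two conditions that force $Q$ to be trivial. In both lemmas, $L$ and $R$ are the groups that Notation~\ref{twists} associates to some nonseparating one-edge splitting. Arguments of this kind were used by Bridson and Vogtmann \cite{BV} to study quotients that kill a signed permutation.

\begin{lemma}\label{invariant pair}
If conjugation by $Q$ preserves the set $\{\ol L,\ol R\}$ then $Q$ is trivial.
\end{lemma}

\begin{proof}
A perfect group acts trivially on a set with at most two elements, so $Q$ normalizes both $\ol L$ and $\ol R$. The automorphism that inverts the stable letter and one basis element of the vertex group lies in $\SOut(F_n)$ and conjugates $L$ to $R$. Hence $\ol L=\ol R$. This group is abelian because $L$ and $R$ commute. It is normal in $Q$ and contains the image of a Nielsen transvection, so it equals $Q$ by Fact~\ref{generators}(2). Thus $Q$ is both abelian and perfect.
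\end{proof}

\begin{lemma}\label{abelian twists}
If $N$ contains some $K_{ijk}$, defined using any basis, then $Q$ is trivial. In particular $Q$ is trivial if $\ol L=\ol R$.
\end{lemma}

\begin{proof}
If $\ol L=\ol R$ then $\ol R$ is abelian, so $N$ contains $[r_y,r_z]=r_{[y,z]}$ for basis elements $y,z$ of the vertex group. It therefore suffices to prove the first statement.

The $K_{ijk}$ are all conjugate, so they all lie in $N$. It follows that $\ol L$ and $\ol R$ are abelian for every nonseparating one-edge splitting. By $(*)$ and Fact~\ref{generators}(3), $Q$ is generated by the $\ol K_{ij}$, and it suffices to check that these commute. Distinct letters below denote distinct indices.

Already in $\Aut(F_n)$, the element $K_{ij}$ commutes with $K_{kj}$ and with $K_{kl}$. The elements $\ol K_{ij}$ and $\ol K_{ik}$ commute because both lie in the abelian group $\ol L\,\ol R$ associated to the stable letter $x_i$. In $\Aut(F_n)$ the product $K_{ij}K_{kj}$ commutes with $K_{ik}$, and so
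\begin{equation}\label{chain}
[\ol K_{kj},\ol K_{ik}]=1.
\end{equation}
The remaining pair is $\ol K_{ij},\ol K_{ji}$. In $\Out(F_n)$ we have $K_{ij}=\prod_{k\ne i,j}K_{kj}^{-1}$. By \eqref{chain}, with the indices renamed, each $\ol K_{kj}$ commutes with $\ol K_{ji}$.
\end{proof}

We now go through the possible forms of the common refinement of $S$ and $S'$. In the rose and circle cases, $\phi\in N$ implies that
\begin{equation}\label{same pair}
\{\ol{L(S)},\ol{R(S)}\}=\{\ol{L(S')},\ol{R(S')}\}.
\end{equation}
In those cases let $\Omega<\Out(F_n)$ be the subgroup of elements whose images preserve this set under conjugation. It contains the stabilizers of $S$ and of $S'$, and every element that takes $S$ to $S'$.

\paragraph{The rose}
Since $n\ge3$, the factor $C$ is nontrivial. Extend $a,b$ to a basis of $F_n$ using a basis of $C$. The stabilizer of $S$ contains a Nielsen transvection and all signed permutations that fix $a$. The stabilizer of $S'$ contains all signed permutations that fix $b$. These elements generate $\Out(F_n)$, so $\Omega=\Out(F_n)$ and Lemma~\ref{invariant pair} applies.

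\paragraph{The circle, for $n\ge4$}
In this case $B$ has rank at least two. Choose a basis element $a$ of $A$ and distinct elements $b,y$ of a basis of $B$. Put $B'=tBt^{-1}$, $b'=tbt^{-1}$ and $y'=tyt^{-1}$. Write $r_w,l_w$ for the automorphisms associated to $(A*B,t)$ and $r'_w,l'_w$ for those associated to $(A*B',t)$.

Let $\alpha$ fix $A$ and $t$ and act on $B'$ by $w\mapsto b'wb'^{-1}$. The automorphism $r_b$ agrees with $\alpha$ on $A*B'$ and takes $t$ to $tb=b't$. Thus $r_b=(l'_{b'})^{-1}\alpha$. For $w\in A*B'$ it follows that
$$r_b\,r'_w\,r_b^{-1}=r'_{\alpha(w)},\qquad r_b\,l'_w\,r_b^{-1}=l'_{b'^{-1}\alpha(w)b'}.$$
Since $r_b$ centralizes $L(S)$, equation \eqref{same pair} shows that $\ol r_b$ centralizes $\ol{R(S')}$ or $\ol{L(S')}$. Accordingly $N$ contains
$$[r_b,r'_{y'}]=r'_{[b',y']}\qquad\text{or}\qquad[r_b,l'_a]=l'_{[b'^{-1},a]}.$$
Each of these is conjugate to a $K_{ijk}$, so Lemma~\ref{abelian twists} applies.

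\paragraph{The circle, for $n=3$}
Write $A=\langle a\rangle$ and $B=\langle b\rangle$. The automorphism $\beta:b\mapsto tbt^{-1}$ takes $S$ to $S'$, so $\beta\in\Omega$. We check that $\Omega$ contains the generators of $\IA_3$ given by Fact~\ref{generators}(3) for the basis $a,b,t$.

The generators that change $t$ stabilize $S$. So do the conjugations of $a$ by $b$ and of $b$ by $a$, and so does the transposition of $a$ and $b$. Up to inverses and conjugation by this transposition, the remaining generators are $\beta$ and $a\mapsto a[b,t]$. The latter equals $\rho\beta\rho^{-1}\beta^{-1}$, where $\rho:a\mapsto ab$ stabilizes $S$. Hence $\IA_3<\Omega$. By $(*)$, Lemma~\ref{invariant pair} applies.

\paragraph{The segment}
Since $A$ and $A*C$ have different ranks, there is a representative $\Phi$ of $\phi$ with $\Phi(A)=A'$ and $\Phi(C*A')=A*C$. Regard $\Aut(A)$ and $\Aut(A')$ as subgroups of $\Aut(F_n)$ that fix $C*A'$ and $A*C$ respectively. These subgroups commute and $\Phi$ conjugates the first to the second. They therefore have the same image modulo $N$, and that image is abelian.

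Choose a basis of $F_n$ adapted to $A*C*A'$, and let $a$ be one of its elements in $A$. Let $L$ and $R$ be associated to the splitting with stable letter $a$ whose vertex group is generated by the rest of the basis.

Suppose that $A$ contains a second basis element $b$. Then $r_b$ and $l_b$ are conjugate in $\Aut(A)$, so $\ol r_b=\ol l_b$. Conjugating by permutations that fix $a$ gives $\ol r_y=\ol l_y$ for every basis element $y\ne a$. Hence $\ol L=\ol R$.

Otherwise $A=\langle a\rangle$ and $A'=\langle a'\rangle$. Then $N$ contains the automorphism that inverts both $a$ and $a'$. This automorphism conjugates $L$ to $R$, so again $\ol L=\ol R$. In both cases Lemma~\ref{abelian twists} applies, and Proposition~\ref{criterion} is proved.
\qed

\section{Proof of Proposition~\ref{dynamics}}\label{dynamics proof}

Choose $f:G\to G$, $G'$, $M$ and $\mu$ as in Fact~\ref{rtt}, with $G'=\emptyset$ in case (i). In both cases $\phi$ fixes no one-edge splitting. In case (i) this is because the vertex groups of such a splitting form a free factor system other than $\emptyset$ and $\{[F_n]\}$.

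\begin{notation}
For an edge $e$ of $G$, let $S_e$ be the one-edge splitting dual to the preimage in the universal cover $\widetilde G$ of an interior point of $e$. Any two of these splittings are equal or adjacent. For $e$ outside $G'$, let $m(e)=\sum_{e'}M(e,e')$. This is a positive integer. Since $G'$ is invariant, it is the number of $f$-preimages of an interior point of $e$.
\end{notation}

\begin{lemma}\label{covered once}
If $m(e)=1$ and $f(e')$ crosses $e$, then $\phi S_{e'}=S_e$.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $e$ and let $x'\in e'$ be its only preimage. Choose a lift $\tilde f:\widetilde G\to\widetilde G$, and let $\Phi$ be the representative of $\phi$ with $\tilde f(gz)=\Phi(g)\tilde f(z)$. The lifts of $x'$ form the full $\tilde f$-preimage of the set of lifts of $x$. Each of these two sets is a free $F_n$-orbit, so $\tilde f$ restricts to a bijection between them. Moreover $\tilde f$ is a local homeomorphism at each lift of $x'$.

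Thus $\tilde f$ induces a $\Phi$-equivariant simplicial map from the tree $S_{e'}$ to the tree $S_e$ that takes edges bijectively to edges. Such a map is surjective and locally injective, and so is an isomorphism.
\end{proof}

The spectral radius of a nonnegative matrix is at least its least row sum. Since $\mu<2$, there is an edge $e$ with $m(e)=1$. Lemma~\ref{covered once} gives $\phi S_{e'}=S_e$ for some edge $e'$. These splittings are distinct, and hence adjacent. This proves the first conclusion of the proposition.

For the second conclusion, suppose to the contrary that $\phi$ is scalar mod a prime $p$.

\paragraph{Case (i)}
Give $G$ a metric in which $f$ multiplies the length of each edge by $\mu$. Let $c$ be a shortest circuit, and scale so that $c$ has length one. The circuit $c$ is embedded, so it represents a generator of a rank one free factor. Let $c'$ be the circuit obtained by tightening $f(c)$. Its length is at most $\mu$, and so is less than two.

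We compare algebraic crossing numbers modulo $p$, as Handel and Mosher do for $p=3$ in \cite{HMabelian}. In $H_1(G;\Z/p)$ the class of $c'$ is a nonzero multiple of the class of $c$. So the algebraic number of times that $c'$ crosses an edge is nonzero mod $p$ for edges of $c$, and zero mod $p$ for all other edges. In particular $c'$ crosses each edge of $c$ at least once, and crosses each other edge either not at all or at least twice. The edges outside $c$ that are crossed by $c'$ therefore have total length less than $1/2$.

Suppose that there is such an edge. Then $c'$ has a nontrivial subpath $\sigma$ that has both endpoints on $c$ and is otherwise disjoint from $c$. If $\sigma$ is not an embedded arc then its image contains a circuit of length less than $1/2$. If it is an embedded arc then, together with the shorter arc of $c$ between its endpoints, it forms a circuit of length less than one. Both possibilities contradict the choice of $c$.

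Hence $c'$ is a nonzero power of $c$, and its length shows that $c'=c^{\pm1}$. So $\phi$ preserves the conjugacy class of a rank one free factor, contrary to irreducibility.

\paragraph{Case (ii)}
The spectral radius of $M^2$ is less than two, so some row sum $\sum_{e'}M(e,e')m(e')$ of $M^2$ equals one. Thus there are edges $e,e',e''$ such that $m(e)=m(e')=1$, the path $f(e')$ crosses $e$, and the path $f(e'')$ crosses $e'$. By Lemma~\ref{covered once},
$$\phi S_{e''}=S_{e'},\qquad\phi S_{e'}=S_e.$$
If $S_{e''}=S_e$ then $\phi$ exchanges two adjacent splittings, and so fixes their common refinement by Fact~\ref{determined}. The three splittings are therefore distinct.

Let $T$ be the three-edge splitting dual to $e,e',e''$, and use the same names for its edges. Let $T_1$ and $T_2$ be obtained from $T$ by collapsing $e$ and $e''$ respectively. Fact~\ref{determined} gives $\phi T_1=T_2$.

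For a free splitting $U$, let $\cH(U)$ be the set of subspaces $H_1(A;\Z/p)$ of $H_1(F_n;\Z/p)$, where $A$ ranges over the nontrivial vertex groups of $U$. Since $\phi$ is scalar mod $p$, we have $\cH(\phi U)=\cH(U)$. In the rose and segment cases of Section~\ref{background}, the two one-edge collapses have different values of $\cH$. So $T_1$ and $T_2$ are both circles.

It follows that no edge of $T$ is a loop or separates, and that $T$ has three vertices. Thus $T$ is a triangle. Its vertices have valence two, so its vertex groups are nontrivial. Let $P_1$, $P_2$ and $P_3$ be their mod $p$ homology groups, with $P_1$ at the vertex opposite $e$ and $P_2$ at the vertex opposite $e''$. These subspaces are nonzero and independent, and
$$\cH(T_1)=\{P_1,\ P_2\oplus P_3\}\ne\{P_2,\ P_1\oplus P_3\}=\cH(T_2).$$
This contradicts $\phi T_1=T_2$, and Proposition~\ref{dynamics} is proved.
\qed

\section{Proof of Theorem~\ref{johnson}}\label{johnson proof}

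\subsection{The lower bound}

We begin with a version for conjugacy classes of the usual proof that the Magnus expansion is injective.

\begin{lemma}\label{long word}
Let $x$ be a basis element of a free group and let $w\ne x$ be a cyclically reduced word. If $k\ge1$ and $w$ is conjugate to $x$ modulo $\gamma_{k+1}$, then $w$ has length at least $k+1$.
\end{lemma}

\begin{proof}
Since $w$ is homologous to $x$, it is not a power of a single basis element. After a cyclic permutation, $w=y_1^{a_1}\cdots y_r^{a_r}$, where $r\ge2$, each $a_i\ne0$, and cyclically consecutive basis elements $y_i$ are distinct. For a power series $P$, let $\chi(P)$ be the sum of the coefficients in $P$ of the $r$ cyclic permutations of $Y_1\cdots Y_r$. Then $\chi(PP')=\chi(P'P)$. By Fact~\ref{magnus}(3), the composition of $\chi$ with the Magnus expansion is a conjugacy invariant modulo $\gamma_{r+1}$.

This invariant vanishes on $x$. In the expansion of $w$, the only monomial of degree $r$ with no two equal consecutive letters is $Y_1\cdots Y_r$, and its coefficient is $a_1\cdots a_r$. So the invariant does not vanish on $w$. Hence $r\ge k+1$.
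\end{proof}

Let $\phi\in J_n(k)$ be irreducible, and define $G$, $\mu$, $c$ and $c'$ as in Case (i) of Section~\ref{dynamics proof}. Thus $c$ is a shortest circuit and has length one, while $c'$ has length at most $\mu$. By irreducibility $c'\ne c$. Since $c'$ is homologous to $c$, its image $\Sigma$ is a subgraph that properly contains $c$.

Choose a maximal tree of $\Sigma$ that contains all but one edge of $c$. This gives a basis of $\pi_1(\Sigma)$ containing $c$. The circuits $c$ and $c'$ are conjugate modulo $\gamma_{k+1}$ in $F_n$, and hence also in its retract $\pi_1(\Sigma)$. By Lemma~\ref{long word}, $c'$ crosses edges outside the tree at least $k+1$ times. Between any two such crossings it passes through a \emph{branch point} of $\Sigma$, meaning a point of valence at least three in $\Sigma$. So $c'$ passes through branch points at least $k+1$ times.

Cut $c'$ into $m=\lfloor2\mu\rfloor+1\le3\mu$ segments, each of length less than $1/2$. Since every circuit has length at least one, each segment is an embedded arc and any two have empty or connected intersection. If a branch point lies on a segment $I$, then another segment $I'$ contains a direction at that point which $I$ does not contain. The point is then an endpoint of $I\cap I'$. Hence each segment contains at most $2m$ branch points, and
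$$k+1\le2m^2\le18\lambda(\phi)^2.$$
Proposition~\ref{dynamics} gives $\lambda(\phi)\ge2$, so $18\le\lambda(\phi)^5$. Therefore $k+1\le\lambda(\phi)^7$, which is the lower bound.

\subsection{The upper bound}

We construct elements with small Lipschitz constant whose full irreducibility is detected by the Johnson homomorphism. Let $Y,Z$ be the homology classes of a basis $y,z$ of $F_2$.

\begin{lemma}\label{word}
For each $k\ge1$ there are $d\ge k+1$ and a word $w(y,z)\in\gamma_d(F_2)$ of length at most $12(8k)^3+6$ whose class $W\in\cL_d$ has the following properties.
\begin{enumerate}
\item $W$ is homogeneous of degree at least three in each of $Y$ and $Z$.
\item Some monomial of $W$ both begins and ends with $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_0=y$, $u_1=z$ and $u_{j+1}=[u_j,u_{j-1}]$, and define Lie elements $U_j$ by the same recursion. Their degrees $d_j=1,1,2,3,5,8,\dots$ are the Fibonacci numbers, and they are nonzero by Fact~\ref{magnus}(2). Each is bihomogeneous, of degree at least three in each variable when $j\ge5$. Induction gives $|u_j|\le3^j$ and $d_j\ge(3/2)^{j-1}$, so $|u_j|\le3d_j^3$.

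Take the least $j\ge5$ with $d_j\ge k$, so that $d_j\le8k$. Set $w=[y,[y,u_j]]$ and $d=d_j+2$. The length bound and (1) follow.

For (2), write $s^at^b\cdot v=Y^avY^b$, where $s$ and $t$ are commuting variables. There is a unique expression $U_j=\sum_vP_v(s,t)\cdot v$ in which $v$ ranges over the monomials that begin and end with $Z$. Each $P_v$ is homogeneous, and $W=\sum_v(s-t)^2P_v\cdot v$. A nonzero polynomial $\alpha s^e+\beta t^e$ is not divisible by $(s-t)^2$. So if $P_v\ne0$ then $(s-t)^2P_v$ contains a term $s^at^b$ with $a,b\ge1$.
\end{proof}

Read indices modulo $n$ and define
$$\Theta_i:x_i\mapsto x_i\,w(x_{i+1},x_{i+2}).$$
Color $\Z/n$ with at most five colors so that indices that differ by one or two have different colors. This is possible because each index conflicts with at most four others. The product of the $\Theta_i$ of a single color takes each basis element to a word of length at most $1+|w|$.

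Let $\Theta$ be the product of all the $\Theta_i$, grouped by color, and let $\theta$ be its outer class. Then $\theta\in J_n(k)$ and
$$\lambda(\theta)\le(1+|w|)^5\le\bigl(12(8k)^3+7\bigr)^5.$$
The following lemma therefore completes the proof of Theorem~\ref{johnson}.

\begin{lemma}
$\theta$ is fully irreducible.
\end{lemma}

\begin{proof}
Let $X_i\in H$ be the class of $x_i$. The map $D=\tau(\Theta)$ is given by $D(X_i)=W(X_{i+1},X_{i+2})$. Suppose that $\Theta^r(A)=gAg^{-1}$ for some $r\ge1$, some $g\in F_n$ and some nontrivial free factor $A$. Let $U=H_1(A;\Q)\subset H$. We must show that $U=H$.

We claim first that
\begin{equation}\label{ends}
D(U)\subset U\otimes H^{\otimes(d-1)}+H^{\otimes(d-1)}\otimes U.
\end{equation}
Let $\pi:F_n\to A$ be a retraction. Replacing $g$ by $g\pi(g)^{-1}$, we may assume that $\pi(g)=1$. For $a\in A$ with class $u\in U$, write $\Theta^r(a)=ga'g^{-1}$ with $a'\in A$. Then $a'=\pi(\Theta^r(a))$, so $a^{-1}a'\in\gamma_d(A)$. It follows that $g$ commutes with $a$ modulo $\gamma_d$.

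Suppose that $g\in\gamma_e\setminus\gamma_{e+1}$ with $e\le d-2$. Then the class of $g$ in $\cL_e$ commutes with every $u\in U$. By Fact~\ref{magnus}(2), $e=1$ and this class lies in $U$, which contradicts $\pi(g)=1$. So $g\in\gamma_{d-1}$. The identity
$$a^{-1}\Theta^r(a)=(a^{-1}a')\,[a'^{-1},g]$$
now shows that $rD(u)\in U^{\otimes d}+[u,\cL_{d-1}]$. This proves \eqref{ends}.

Let $\xi$ be a linear functional on $H$ that vanishes on $U$. Let $\Xi:H^{\otimes d}\to H^{\otimes(d-2)}$ apply $\xi$ to the first and last factors. If $u=\sum a_iX_i\in U$ then \eqref{ends} gives
$$\sum_ia_i\,\Xi\bigl(W(X_{i+1},X_{i+2})\bigr)=0.$$
By Lemma~\ref{word}(1), the set of letters in each monomial of the $i$th summand is exactly $\{X_{i+1},X_{i+2}\}$. These $n$ sets are distinct because $n\ge3$, so every summand vanishes.

Consider the part of the $i$th summand in which $\Xi$ has lowered the degree in $X_{i+1}$ by two. By Lemma~\ref{word}(2), it is $a_i\,\xi(X_{i+1})^2$ times a nonzero tensor. So if $a_i\ne0$ then $\xi(X_{i+1})=0$ for every choice of $\xi$, which means that $X_{i+1}\in U$. Starting from any nonzero $u\in U$ and repeating this step, we find that $U$ contains every $X_i$.
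\end{proof}

\section{Examples}\label{examples}

Both families below act trivially on mod $2$ homology, so their normal closures do not contain the special outer automorphism group.

\begin{example}[The constant in Theorem~\ref{main} is at most $3$]
Let $n\ge4$ be even, and define
$$\Psi(x_i)=x_ix_{i+1}^2\quad(i<n),\qquad\Psi(x_n)=x_n(x_1x_2^2)^2.$$
This is the composition of $x_n\mapsto x_nx_1^2$ with a triangular automorphism. Since $\Psi$ is positive, its stretch factor $\lambda$ is the Perron--Frobenius eigenvalue of its abelianization, which is a primitive matrix. The eigenvalues are the numbers $1+2s$ with $s^n-2s-1=0$. Hence $\lambda\to3$ as $n\to\infty$.

For $0\le r\le1$, the polynomial $r(s^n-1)-2s$ has no root on the unit circle. Indeed such a root would force $r=1$ and $s^n=s=-1$, whereas $n$ is even. So $s^n-2s-1$ has one root inside the unit circle and all others outside. Every nonconstant monic integer factor has constant term $\pm1$, and so must have a root inside. The polynomial is therefore irreducible.

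Since $\lambda$ is larger in modulus than its other conjugates, every positive power of $\lambda$ has degree $n$. So no positive power of $\Psi$ preserves a proper nonzero subspace of $H$, and the outer class of $\Psi$ is fully irreducible.
\end{example}

\begin{example}[The constant in Theorem~\ref{general} is at most $\sqrt3$]
Let $m\ge3$ be odd. Form a graph with vertices $v,v_1,\dots,v_m$, a loop $x_j$ at each $v_j$, and two edges $e_j,e'_j$ from $v$ to each $v_j$. Put $X_j=e_jx_j^2e_j^{-1}$. Define a homotopy equivalence $g$ of the unprimed subgraph by fixing each $x_j$ and setting
$$g(e_j)=X_{j+1}e_j\quad(j<m),\qquad g(e_m)=X_2X_1X_2^{-1}e_m.$$
As in the previous example, this is the composition of $e_m\mapsto X_1e_m$ with a triangular map. Now define $f$ on the whole graph by
$$f(x_j)=x_j,\qquad f(e_j)=e'_j,\qquad f(e'_j)=g(e_j).$$
Then $f$ represents an element $\phi\in\IA_{2m}(\Z/2)$.

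Given $t>1$ and $\delta>0$, assign lengths $t^j$, $\sqrt3\,t^j$ and $\delta$ to $e_j$, $e'_j$ and $x_j$ respectively. The length of $X_2X_1X_2^{-1}$ does not depend on $m$. So for large $m$, the map $f$ stretches each edge by a factor of at most $(1+2t+2\delta)/\sqrt3$. For any $\epsilon>0$ we can thus arrange that $\lambda(\phi)<\sqrt3+\epsilon$.

Next we check that $\lambda(\phi)>1$. The map $f^2$ restricts to $g$ on the unprimed subgraph, whose fundamental group has basis $y_j=e_jx_je_j^{-1}$. Let $y_j$ act on $\C$ as the positive quarter turn about a point $p_j$. Then $g(y_j)$ acts as the positive quarter turn about $p'_j$, where
$$p'_j=2p_{j+1}-p_j\quad(j<m),\qquad p'_m=2p'_1-p_m.$$
Each root $\nu$ of $((\nu+1)/2)^m=\nu$ is an eigenvalue of this linear map, with an eigenvector satisfying $p_1=1$. Since $m$ is odd, there is a real root $\nu<-3$. For the corresponding eigenvector, $g^k(y_1)$ moves the origin a distance $\sqrt2\,|\nu|^k$. The word length of $g^k(y_1)$ therefore grows exponentially.

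Lemma~\ref{restrict} now gives a restriction $\phi|A$ that is trivial on mod $2$ homology, fixes no free splitting and satisfies $1<\lambda(\phi|A)<\sqrt3+\epsilon$. For small $\epsilon$ the rank of $A$ is at least three. Indeed, in rank two the stretch factor is the spectral radius on homology, and a matrix in $\GL_2(\Z)$ with even trace has spectral radius $1$ or at least $1+\sqrt2$.
\end{example}

\end{document}
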